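\documentclass[reqno]{amsproc}
\usepackage{amssymb}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\D}{\mathbf D}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{sbs}[thm]{}
\numberwithin{equation}{thm}

\begin{document}

\title{Clusters, centers of mass, and Hilbert schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14C05; Secondary 14N10, 14H20}
\keywords{Enriques diagrams, infinitely near points, Hilbert schemes, trace}

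\begin{abstract}
Let $F/Y$ be a smooth family of surfaces, and $\D$ an Enriques diagram.
Kleiman and Piene formed the scheme of sequences of arbitrarily near
points with diagram $\D$, divided it by $\Aut(\D)$, and mapped the
quotient to the Hilbert scheme of $F/Y$.  They proved that this map is
universally injective, and is an embedding in characteristic $0$.

We give a short, self-contained proof.  A single exact sequence,
obtained by blowing up the roots, both constructs the map and shows that
each root is the center of mass of the subscheme supported there.  As a
result, the map is also an embedding in every characteristic greater
than $\deg\D$.
\end{abstract}

\maketitle

\section{Introduction}

The enumeration of singular curves on a surface, as carried out by
Vainsencher \cite{V95} and by Kleiman and Piene \cite{KP99}, leads to
the study of the finite subschemes that impose a given type of
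singularity.  The type is recorded by an Enriques diagram $\D$, and the
subschemes of that type form a locus in the Hilbert scheme.  For a
complex surface and a minimal diagram, this locus was shown to be smooth
in \cite[Prp.~(3.6)]{KP99}.

Later, Kleiman and Piene \cite{KPT} parameterized the locus for any
diagram and any smooth family of surfaces $F/Y$.  Given an ordering
$\theta$ of $\D$, they formed the scheme $F(\D,\theta)$ of strict
sequences of arbitrarily near points.  Their main result
\cite[Thm.~5.7]{KPT} provides a map
$$\Psi\colon F(\D,\theta)/\Aut(\D)\to\Hilb^d_{F/Y}
  \quad\text{where } d:=\deg\D,$$
and says that $\Psi$ is universally injective, is an embedding in
characteristic $0$, and does not depend on $\theta$.  Tyomkin's examples
\cite[App.~B]{KPT} show that $\Psi$ can ramify in positive
characteristic.

Their proof, the only one we know, has four substantial ingredients.
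Sequences are reordered by removing a point and reinserting it
\cite[4.1--4.3]{KPT}.  The map is built from the theory of complete
ideals and a generalized property of exchange \cite[5.1, App.~A]{KPT}.
Specializations are controlled through an auxiliary system of closed
sets, compared by means of proximity matrices \cite[4.6--4.8]{KPT}.
Lastly, the unramifiedness of $\Psi$ in characteristic $0$ is quoted
from other work.

The present paper proves the whole result, Theorem~\ref{thmMain} below,
without these ingredients.  We reorder by swapping two disjoint centers.
Then we work by induction, blowing up all the roots at once.
Proposition~\ref{prpIdeal} exhibits the structure sheaf of the subscheme
$Z$ attached to a sequence as an extension of two flat sheaves.  One
comes from fat points at the roots, and the other from the subscheme
attached to the remaining points.  The degree of $Z$, its flatness, and
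its compatibility with base change can be read off from this extension.

So can the formula that drives the proof.  Let $P$ be a root, and $Z_P$
the part of $Z$ supported along $P$.  Then, over any base and for any
function $f$,
$$\Tr(f\mid\cO_{Z_P})=\deg(Z_P)\,f(P).$$
In other words, $P$ is the center of mass of $Z_P$.  So if $\deg(Z_P)$
is invertible, then $P$ cannot move, even infinitesimally, while $Z$
stays fixed.  Blowing up and repeating shows that $\Psi$ is unramified.
The argument applies in characteristic $0$ and in every characteristic
$p>d$.  Example~\ref{egSharp} shows that it can fail for $p=d$.

Several of the ideas used here come from earlier work.  Parameter spaces
of iterated blowups were studied by Harbourne \cite{Hb88} and Ro\'e
\cite{Ro04}.  Our notion of cluster is suggested by
\cite[Lem.~4.2]{KPT}.  Over a field, Parts (1) and (2) of
Proposition~\ref{prpIdeal} are classical results of Zariski \cite{Za38},
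Hoskin \cite{Ho56}, Lipman \cite{Li69}, and Deligne \cite{De73}; we
reprove them by a standard descending induction.  Locating a center of
mass by traces is a familiar device on the Hilbert scheme of the plane;
see Haiman \cite{Ha98}.  The first half of the proof of
Lemma~\ref{lemDVR}, and the use of Zariski's Main Theorem in
Proposition~\ref{prpFinite}, follow \cite[5.2, 5.4]{KPT}; however, a
count of incidences replaces the auxiliary closed sets.  Other proofs
that the image of $\Psi$ is locally closed were given by Nobile and
Villamayor \cite{NV97} and by Lossen \cite{Lo98}.  No result of the
works just named is assumed below.

In outline, Section~2 defines clusters, which are strict sequences with
the ordering forgotten.  Section~3 constructs the ideal of a cluster and
proves the trace formula.  Section~4 recovers a cluster from its ideal
over a field, over an Artin ring, and over a discrete valuation ring,
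and then deduces the theorem.

\section{Enriques diagrams and clusters}

In this section, we recall the definition of $F(\D,\theta)$, and show in
Lemma~\ref{lemOrder} that it represents a functor in which $\theta$
plays no role.  The action of $\Aut(\D)$ is then a mere change of
labels.

\begin{sbs}[Blowing up a section]\label{sbBl}
All schemes are locally Noetherian.  A \emph{family of surfaces} $S/T$
is a smooth separated map of finite type whose fibers have pure
dimension $2$.  We identify a section $P$ with its image.

Let $\cP$ be the ideal of $P$.  Then $\cP^j/\cP^{j+1}$ is locally free
of rank $j+1$ over $T$.  So the powers of $\cP$ and the blowup
$\pi\colon S'\to S$ along $P$ commute with base change.  Further, $S'/T$
is a family of surfaces, the exceptional divisor $L$ is a
$\mathbb P^1$-bundle over $P$, and $\pi_*\cO(-mL)=\cP^m$ for $m\ge0$;
see \cite[VII, 3.5]{SGA6} for the last formula.

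Let $C\subset S$ be a closed $T$-smooth relative curve that either
contains $P$ or misses it.  Its \emph{strict transform} is its blowup
along the Cartier divisor $C\cap P$.  This transform maps isomorphically
onto $C$, and commutes with base change.
\end{sbs}

\begin{sbs}[Enriques diagrams]
An \emph{Enriques diagram} $\D$ is a finite forest whose vertices $V$
carry integer weights $m_V\ge1$ and a relation $\succ$, called
\emph{proximity}.  Of the axioms listed in \cite[2.1]{KPT}, we need only
the following.  A vertex is proximate only to proper predecessors; every
nonroot is proximate to its immediate predecessor; and
\begin{equation}\label{eqProx}
  m_V\ge\sum_{W\succ V}m_W\quad\text{for every }V.
\end{equation}
These axioms are inherited by the diagram $\D'$ obtained by deleting all
the roots.  For the sake of induction, we allow $\D$ to be empty.

The group $\Aut(\D)$ consists of the automorphisms of the forest that
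preserve weights and proximity.  The \emph{depth} of a vertex is the
number of its proper predecessors.  An \emph{ordering} is a bijection
$\theta\colon\D\to\{0,\dots,n\}$ that places each vertex after its
proper predecessors.  Set
$$\deg\D:=\sum_W\binom{m_W+1}2\quad\text{and}\quad
  d_V:=\sum_{W\ge V}\binom{m_W+1}2,$$
where $W\ge V$ means that $W$ equals or succeeds $V$.
\end{sbs}

\begin{sbs}[Strict sequences]
Let $\theta$ be an ordering, and set $V_i:=\theta^{-1}(i)$.  A
\emph{strict sequence} on $S/T$ with diagram $(\D,\theta)$ consists of
sections $P_i$ of $S_i/T$ for $0\le i\le n$, where $S_0:=S$ and
$S_{i+1}$ is the blowup of $S_i$ along $P_i$.  For $j<i$, the strict
transform on $S_i$ of the exceptional divisor over $P_j$ is required to
contain $P_i$ as a subscheme if $V_i\succ V_j$, and to miss $P_i$
otherwise.  We call $P_i$ the \emph{center} of $V_i$, and also denote it
by $P_{V_i}$.

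Given a family of surfaces $F/Y$, the strict sequences on $F_T/T$ form a
functor of the $Y$-scheme $T$.  It is represented by a separated
$Y$-scheme $F(\D,\theta)$ of finite type.  Indeed, suppose $B$
represents the choices of $P_0,\dots,P_{i-1}$, and let $S_i/B$ be the
universal blowup.  Then the choices of $P_0,\dots,P_i$ are represented
by the subscheme of $S_i$ obtained by intersecting the strict transforms
that must contain $P_i$, and removing the others.
\end{sbs}

\begin{dfn}
Given a strict sequence, set $X:=S_{n+1}$, and let
$\varphi\colon X\to S$ be the natural map.  For each vertex $V$, let
$C_V\subset X$ be the strict transform of the exceptional divisor over
$P_V$.  Let $E_V\subset X$ be the preimage of $P_V$; it is a relative
effective Cartier divisor.

A \emph{$\D$-cluster} on $S/T$ is an $S$-scheme $X$ with labeled
subschemes $(C_V)_{V\in\D}$, taken up to isomorphism, that arises in
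this way from some ordering and some strict sequence.
\end{dfn}

\begin{lem}\label{lemOrder}
For every ordering $\theta$, each $\D$-cluster arises from exactly one
strict sequence with diagram $(\D,\theta)$.  The divisors $E_V$ depend
only on the cluster.
\end{lem}

\begin{proof}
The center $P_i$ is the scheme-theoretic image of $C_{V_i}$ under
$X\to S_i$.  And $X\to S_i$ lifts in only one way to the blowup
$S_{i+1}$, as the preimage of $P_i$ is a Cartier divisor.  So, by
induction on $i$, the cluster and $\theta$ determine the sequence.

Two distinct orderings disagree on some pair of vertices that are
consecutive in the first.  Neither of these vertices precedes the other,
and swapping them reduces the number of pairs on which the orderings
disagree.  So, for existence, it suffices to swap such a pair $V_i$,
$V_{i+1}$.  As $V_{i+1}\not\succ V_i$, the center $P_{i+1}$ misses the
exceptional divisor over $P_i$.  Hence it is a section of $S_i$ disjoint
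from $P_i$.  Blowing up these two sections in the opposite order changes
neither $S_{i+2}$, nor the strict and total transforms on it, nor the
incidences of the two sections with the earlier curves.
\end{proof}

\begin{sbs}[Change of ordering]\label{sbAct}
By Lemma~\ref{lemOrder}, every $F(\D,\theta)$ represents the functor of
$\D$-clusters on $F_T/T$.  So there are canonical isomorphisms
$$\Phi_{\theta,\theta'}\colon F(\D,\theta)\to F(\D,\theta'),$$
compatible with composition, and $\Aut(\D)$ acts on $F(\D,\theta)$ by
permuting the labels.  These are the isomorphisms and the action of
\cite[4.2--4.4]{KPT}, as those too are defined by keeping $X$ and the
$C_V$ fixed.  The action is free: over a field, the only
$S$-automorphism of $X$ is the identity, and the $C_V$ are distinct.
\end{sbs}

\begin{sbs}[The derived cluster]\label{sbDer}
Let $a$ be a $\D$-cluster on $S/T$, and order the vertices by depth.
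The centers $P_R$ of the roots $R$ are disjoint sections of $S$.  Let
$\pi\colon S'\to S$ be the blowup along their union, and $L_R$ the
exceptional divisor over $P_R$.  The other centers define a
$\D'$-cluster $a'$ on $S'/T$, with the same final blowup
$\psi\colon X\to S'$.  If $V$ is an immediate successor of $R$, then
$P_V\subset L_R$.

Repeating, we obtain families $S^{(0)}:=S$, $S^{(1)}:=S'$, and so on.
The centers of depth $k$ are disjoint sections of $S^{(k)}$, and
$S^{(k+1)}$ is the blowup along them.  Conversely, such a tower defines
a $\D$-cluster if each $P_V$ has the prescribed incidences with the
strict transforms of the exceptional divisors of smaller depth.
\end{sbs}

\section{The ideal of a cluster}

Let $a$ be a $\D$-cluster on $S/T$, and keep the notation of
Subsection~\ref{sbDer}.  Set
$$E:=\sum_Vm_VE_V,\qquad \cI_a:=\varphi_*\cO_X(-E),\qquad
  M:=\sum_Rm_RL_R,$$
where $R$ runs through the roots.  In this section, we establish all the
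properties of $\cI_a$ that we need, in one induction.

\begin{prp}\label{prpIdeal}
The sheaf $\cI_a$ is the ideal of a closed subscheme $Z_a\subset S$, and
the following statements hold.
\begin{enumerate}
\item The scheme $Z_a$ is finite and flat of degree $\deg\D$ over $T$.
 Its support is $\bigcup P_R$, and its formation commutes with base
 change.
\item We have $\cI_a\cO_{S'}=\cI_{a'}(-M)$ and $\cI_a\cO_X=\cO_X(-E)$.
\item Let $Z_R$ be the part of $Z_a$ supported on $P_R$, and $f$ a
 function on a neighborhood of $P_R$.  Then multiplication by $f$ on the
 locally free $\cO_T$-module $\cO_{Z_R}$ has trace $d_R\,f(P_R)$.
\end{enumerate}
\end{prp}

\begin{proof}
If $\D$ is empty, there is nothing to prove.  So, by induction, assume
the proposition holds for $\D'$-clusters.  Write $\cI'$, $Z'$, $E'$ for
the ideal, subscheme, and divisor of $a'$.  Let $\cP_R$ be the ideal of
$P_R$, and set
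$$\cM:=\cI'(-M),\qquad \cQ:=\prod_R\cP_R^{m_R}=\pi_*\cO_{S'}(-M),\qquad
  \cN:=\pi_*\bigl(\cO_{Z'}(-M)\bigr).$$
Since $E=\psi^*M+E'$, the projection formula gives $\cI_a=\pi_*\cM$.  So
$\cI_a$ is an ideal, and there is an exact sequence
\begin{equation}\label{eqRho}
  0\to\cI_a\to\cQ\xrightarrow{\ \rho\ }\cN\to R^1\pi_*\cM.
\end{equation}

\emph{First, suppose $T$ is the spectrum of a field.}  We show that
$\rho$ is surjective and that $\cI_a\cO_{S'}=\cM$.  The map $\psi$
carries $C_R$ isomorphically onto $L_R\cong\mathbb P^1$, and
$\cI'\cO_X=\cO_X(-E')$.  So the nonzero ideal $\cI'\cO_{L_R}$ has degree
$-(E'\cdot C_R)$.  For a nonroot $V$, the projection formula shows that
$(E_V\cdot C_R)$ is $1$ if $V\succ R$, and is $0$ if not.  Now,
$\cI'|L_R\to\cI'\cO_{L_R}$ is bijective off the finite scheme $Z'$.
Hence $\cM|L_R$ is the direct sum of a sheaf of finite length and a line
bundle of degree
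$$m_R-\sum_{V\succ R}m_V,$$
which is nonnegative by (\ref{eqProx}).  Set $L:=\sum L_R$.  Then
$\cM|L$ is generated by its global sections, and $H^1(\cM(-jL)|L)=0$ for
all $j\ge0$.

As $\cM$ is torsion free, the sequences
$$0\to\cM(-(j+1)L)\to\cM(-jL)\to\cM(-jL)|L\to0$$
are exact.  As $\cO(-L)$ is $\pi$-ample, $R^1\pi_*\cM(-jL)$ vanishes for
$j\gg0$.  By descending induction, it vanishes for all $j\ge0$.  The
case $j=0$ shows that $\rho$ is surjective.  The case $j=1$ shows that
$\pi_*\cM\to\pi_*(\cM|L)$ is surjective.  So $\pi_*\cM$ generates $\cM$
along $L$, by Nakayama's lemma.  It does so off $L$ as well, since $\pi$
is an isomorphism there.  Thus $\cI_a\cO_{S'}=\cM$.

\emph{Now let $T$ be arbitrary.}  The sheaves $\cO_S/\cQ$ and $\cN$ are
locally free over $T$, of ranks $\sum_R\binom{m_R+1}2$ and $\deg\D'$,
and both are supported on $\bigcup P_R$.  Forming $\cQ$, $\cN$, and
$\rho$ commutes with base change, by Subsection~\ref{sbBl} and because
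$Z'$ is finite over $T$.  Since $\rho$ is surjective on the fibers, it
is surjective.  So we obtain the exact sequence
\begin{equation}\label{eqKey}
  0\to\cN\to\cO_{Z_a}\to\cO_S/\cQ\to0.
\end{equation}
Moreover, the kernel of $\rho$ commutes with base change, as $\cN$ is
flat.  Thus (1) holds.

Since $Z'$ is flat, $\cM$ restricts on each fiber to the corresponding
ideal of that fiber.  So the inclusion $\cI_a\cO_{S'}\subset\cM$ is
surjective on the fibers, and hence is an equality.  Extending it to $X$
gives $\cI_a\cO_X=\cO_X(-\psi^*M-E')$.  Thus (2) holds.

For (3), add the traces of $f$ on the two ends of (\ref{eqKey}) along
$P_R$.  On each $\cP_R^j/\cP_R^{j+1}$, the function $f$ acts as the
scalar $f(P_R)$.  So the right end contributes $\binom{m_R+1}2f(P_R)$.
The left end is the direct sum of the $\cO_{Z'_V}(-M)$, where $V$ runs
through the immediate successors of $R$.  Locally on $T$, each summand
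is isomorphic to $\cO_{Z'_V}$.  So, by induction, it contributes
$d_V\,(\pi^*f)(P_V)$, which is $d_V\,f(P_R)$ because $P_V\subset L_R$.
The total is $d_R\,f(P_R)$.
\end{proof}

\section{The Hilbert scheme}

Let $F/Y$ be a family of surfaces, $\D$ an Enriques diagram of degree
$d$, and $\theta$ an ordering.  As in \cite{KPT}, we take
$\Hilb^d_{F/Y}$ to be a scheme; it is one, for instance, if $F/Y$ is
quasi-projective.  By Proposition~\ref{prpIdeal}(1), the rule
$a\mapsto Z_a$ defines a map
$$\Upsilon\colon F(\D,\theta)\to\Hilb^d_{F/Y},$$
which is the map $\Upsilon_\theta$ of \cite[5.4]{KPT}.  It is invariant
under $\Aut(\D)$, because $E$ is.  In this section, three lemmas recover
a cluster from its ideal, and Theorem~\ref{thmMain} follows from them.

Note that, over a field, Proposition~\ref{prpIdeal}(2) shows that $m_R$
is the order of $\cI_a$ at $P_R$, since $Z_{a'}$ is finite.

\begin{lem}\label{lemField}
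Over a field, two $\D$-clusters with the same ideal differ by an
automorphism of\/ $\D$.
\end{lem}

\begin{proof}
The support of $Z_a$ is the set of centers of the roots, and the orders
of $\cI_a$ there are their weights.  So $\cI_a$ determines $S'$ and $M$,
and then $\cI_{a'}=\cI_a\cO_{S'}(M)$.  Repeating, we see that $\cI_a$
determines the set of centers of each depth, with their weights.  The
centers determine the proximity relation.  They also determine the
forest, since the immediate predecessor of a nonroot is the deepest
vertex to which it is proximate.  Hence the permutation of $\D$ that
matches the centers of the two clusters is an automorphism.
\end{proof}

\begin{lem}\label{lemArtin}
Let $T$ be the spectrum of an Artin local ring in which every $d_V$ is
invertible.  If two $\D$-clusters $a$ and $b$ on $S/T$ have the same
ideal and agree on the closed fiber, then $a=b$.
\end{lem}

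\begin{proof}
Let $R$ be a root.  Its centers $P_R^a$ and $P_R^b$ are supported at the
same point $s\in S$.  For every $f\in\cO_{S,s}$,
Proposition~\ref{prpIdeal}(3) gives
$$d_R\,f(P_R^a)=\Tr(f\mid\cO_{Z_a,s})=\Tr(f\mid\cO_{Z_b,s})
  =d_R\,f(P_R^b).$$
Hence $P_R^a=P_R^b$.  So $a$ and $b$ have the same $S'$ and $M$, and
$\cI_{a'}=\cI_{b'}$ by Proposition~\ref{prpIdeal}(2).  By induction,
$a'=b'$.  Thus $a=b$.
\end{proof}

\begin{lem}\label{lemDVR}
Let $T$ be the spectrum of a discrete valuation ring, $\eta$ its generic
point, and $y$ a geometric point over its closed point.  Let
$Z\subset S$ be a closed subscheme that is finite and flat over $T$.
Assume $Z_\eta=Z_a$ and $Z_y=Z_b$ for some $\D$-clusters $a$ on $S_\eta$
and $b$ on $S_y$.  Then $a$ extends to a $\D$-cluster on $S/T$ with
subscheme $Z$.
\end{lem}

\begin{proof}
As $Z$ is finite over $T$, the centers of the roots of $a$ extend to
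sections $P_R\subset Z$.  As $Z$ is flat, they cover $Z$.  But $Z_y$ has
as many points as $\D$ has roots.  So the $P_R$ are disjoint, and the
$(P_R)_y$ are the centers of the roots of $b$, possibly with different
labels.  Form $\cQ$, $S'$, and $M$ from the $P_R$ as before.

Let $\cJ$ be the ideal of $Z$.  Its image in the flat sheaf $\cO_S/\cQ$
vanishes over $\eta$, so $\cJ\subset\cQ$.  Hence the weight of $(P_R)_y$
in $b$ is at least $m_R$.  The weights of the roots of $b$ add up to
$\sum m_R$, so equality holds for each $R$.  Therefore, by
Proposition~\ref{prpIdeal}(2), the ideal $\cJ\cO_{S'}(M)$ generates
$\cI_{a'}$ on $S'_\eta$ and $\cI_{b'}$ on $S'_y$.  Its subscheme $Z'$
lies over $\bigcup P_R$, so is proper over $T$.  Both fibers of $Z'$ are
finite of length $\deg\D'$, so $Z'$ is finite and flat.  Thus $Z'$,
$a'$, and $b'$ satisfy the hypotheses of the lemma for $\D'$.

Repeating, we obtain a tower of families $S^{(k)}/T$.  For each $k$, the
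centers of $a$ of depth $k$ extend to disjoint sections $P_V$ of
$S^{(k)}$, whose fibers at $y$ are the centers of $b$ of depth $k$.

Let us check the incidences, by induction on $k$.  If they are correct
in depths less than $k$, then each vertex $W$ of such a depth has a
strict transform $C_W\subset S^{(k)}$, and the $(C_W)_y$ are the
corresponding curves of $b$, up to labeling.  Let $V$ have depth $k$.
If $V\succ W$, then $P_V\subset C_W$, because this inclusion holds over
$\eta$.  Now, $b$ has diagram $\D$.  So the number of pairs $(V,W)$ with
$(P_V)_y\in(C_W)_y$ is equal to the number of pairs with $V\succ W$.
Hence, for every other pair, $P_V$ misses $C_W$ over $y$, and so misses
it altogether.

Thus the tower defines a $\D$-cluster extending $a$.  Its subscheme is
equal to $Z$, as both are flat and they agree over $\eta$.
\end{proof}

\begin{prp}\label{prpFinite}
The map $\Upsilon$ factors through a finite map to an open subscheme $U$
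of $\Hilb^d_{F/Y}$.
\end{prp}

\begin{proof}
Let $H$ be an affine open subscheme of $\Hilb^d_{F/Y}$, and set
$B:=\Upsilon^{-1}H$.  The map $B\to H$ is separated and of finite type,
and it is quasi-finite by Lemma~\ref{lemField}.  So, by Zariski's Main
Theorem \cite[IV, 8.12.6]{EGA}, $B$ is a dense open subscheme of a
finite $H$-scheme $\overline B$.

Suppose $x\in\overline B$ maps into $\Upsilon(B)$.  Since $x$ is a
specialization of a point of $B$, there is a map
$\tau\colon T\to\overline B$ from the spectrum of a discrete valuation
ring that sends $\eta$ into $B$ and the closed point to $x$; see
\cite[II, 7.1.9]{EGA}.  The composition $T\to H$ defines a subscheme of
$F_T$ to which Lemma~\ref{lemDVR} applies.  So there is an $H$-map
$T\to B$ that agrees with $\tau$ at $\eta$.  It is equal to $\tau$,
since $\overline B/H$ is separated.  Hence $x\in B$.

Therefore, the image of $\overline B-B$ is a closed subset of $H$ that
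misses $\Upsilon(B)$.  Over its complement, $B$ coincides with
$\overline B$, and so is finite.  Take $U$ to be the union of these
complements as $H$ varies.
\end{proof}

\begin{thm}\label{thmMain}
The quotient $F(\D,\theta)/\Aut(\D)$ exists, and $\Upsilon$ descends to
a universally injective map
$$\Psi\colon F(\D,\theta)/\Aut(\D)\to\Hilb^d_{F/Y}.$$
If every $d_V$ is invertible on $Y$, then $\Psi$ is an embedding.  In
particular, it is one if $Y$ has characteristic $0$, or more generally,
if each residue characteristic is $0$ or greater than $d$.  For any
other ordering $\theta'$, the isomorphism $\Phi_{\theta,\theta'}$
identifies the two quotients and the two maps $\Psi$.
\end{thm}

\begin{proof}
Set $B:=F(\D,\theta)$ and $G:=\Aut(\D)$.  By
Proposition~\ref{prpFinite}, the invariant map $\Upsilon\colon B\to U$
is finite.  So the quotient exists: it is the finite $U$-scheme
$\Spec\bigl((\Upsilon_*\cO_B)^G\bigr)$, and $\Psi$ is its structure map.
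The action is free by Subsection~\ref{sbAct}.  Hence $B\to B/G$ is
\'etale and surjective, and the geometric points of $B/G$ are the orbits
of those of $B$; see \cite[V, \S\S1--2]{SGA1}.  So, by
Lemma~\ref{lemField}, $\Psi$ is injective on geometric points; that is,
it is universally injective.

Assume every $d_V$ is invertible.  Apply Lemma~\ref{lemArtin} to the
ring of dual numbers over a field.  It shows that the fibers of
$\Upsilon$ have no nonzero tangent vectors.  So $\Upsilon$ is
unramified, and therefore $\Psi$ is too.  A finite, unramified,
universally injective map is a closed embedding
\cite[IV, 17.2.6, 18.12.6]{EGA}.  Thus $\Psi$ embeds $B/G$ as a closed
subscheme of $U$.  The particular cases follow since $1\le d_V\le d$.

Finally, the action and $\Upsilon$ were both defined on the functor of
clusters, which does not involve $\theta$.  So the last assertion holds.
\end{proof}

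\begin{eg}\label{egSharp}
Let $F$ be the affine plane, with coordinates $u,v$, over a field $K$ of
characteristic $p>0$.  Let $\D$ be a chain of $p$ vertices of weight
$1$, each nonroot proximate only to its immediate predecessor.  Then
$d=p$ and $\Aut(\D)=1$.  The origin and the next $p-1$ infinitely near
points on the line $v=0$ form a $\D$-cluster with ideal $(v,u^p)$.  Over
$K[\epsilon]/(\epsilon^2)$, the translation $u\mapsto u+\epsilon$ moves
the cluster, but fixes the ideal.  So $\Psi$ is ramified.  Thus the
bound $p>d$ in Theorem~\ref{thmMain} cannot be relaxed to $p\ge d$.
\end{eg}

\begin{thebibliography}{99}

\bibitem{SGA6} P. Berthelot, A. Grothendieck, and L. Illusie,
\emph{Th\'eorie des intersections et th\'eor\`eme de Riemann--Roch}
(SGA 6), Lecture Notes in Math. 225, Springer, 1971.

\bibitem{De73} P. Deligne, \emph{Intersections sur les surfaces
r\'eguli\`eres}, SGA 7 II, Exp.~X, Lecture Notes in Math. 340,
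Springer, 1973, 1--38.

\bibitem{SGA1} A. Grothendieck, \emph{Rev\^etements \'etales et groupe
fondamental} (SGA 1), Lecture Notes in Math. 224, Springer, 1971.

\bibitem{EGA} A. Grothendieck and J. Dieudonn\'e, \emph{\'El\'ements de
g\'eom\'etrie alg\'ebrique} II, IV$_3$, IV$_4$, Publ. Math. IH\'ES
\textbf{8} (1961), \textbf{28} (1966), \textbf{32} (1967).

\bibitem{Ha98} M. Haiman, \emph{$t,q$-Catalan numbers and the Hilbert
scheme}, Discrete Math. \textbf{193} (1998), 201--224.

\bibitem{Hb88} B. Harbourne, \emph{Iterated blow-ups and moduli for
rational surfaces}, Algebraic geometry (Sundance, 1986), Lecture Notes
in Math. 1311, Springer, 1988, 101--117.

\bibitem{Ho56} M. A. Hoskin, \emph{Zero-dimensional valuation ideals
associated with plane curve branches}, Proc. London Math. Soc. (3)
\textbf{6} (1956), 70--99.

\bibitem{KP99} S. Kleiman and R. Piene, \emph{Enumerating singular
curves on surfaces}, Contemp. Math. \textbf{241} (1999), 209--238;
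arXiv:math/9903192.

\bibitem{KPT} S. Kleiman and R. Piene, with Appendix B by I. Tyomkin,
\emph{Enriques diagrams, arbitrarily near points, and Hilbert schemes},
Rend. Lincei Mat. Appl. \textbf{22} (2011), 411--451; arXiv:0905.2169.

\bibitem{Li69} J. Lipman, \emph{Rational singularities, with
applications to algebraic surfaces and unique factorization}, Publ.
Math. IH\'ES \textbf{36} (1969), 195--279.

\bibitem{Lo98} C. Lossen, \emph{The geometry of equisingular and
equianalytic families of curves on a surface}, thesis, Kaiserslautern,
1998.

\bibitem{NV97} A. Nobile and O. Villamayor, \emph{Equisingular
stratifications associated to families of planar ideals}, J. Algebra
\textbf{193} (1997), 239--259.

\bibitem{Ro04} J. Ro\'e, \emph{Varieties of clusters and Enriques
diagrams}, Math. Proc. Cambridge Philos. Soc. \textbf{137} (2004),
69--94; arXiv:math/0108023.

\bibitem{V95} I. Vainsencher, \emph{Enumeration of $n$-fold tangent
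hyperplanes to a surface}, J. Algebraic Geom. \textbf{4} (1995),
503--526.

\bibitem{Za38} O. Zariski, \emph{Polynomial ideals defined by infinitely
near base points}, Amer. J. Math. \textbf{60} (1938), 151--204.

\end{thebibliography}

\end{document}
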